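\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathsf P}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Uniform asymptotics of linear Hodge integrals]{Uniform large genus asymptotics of linear Hodge integrals, from $\lambda_0$ to $\lambda_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
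\begin{abstract}
Guo, Yang and Zagier proved that suitably normalized psi-class intersection numbers tend to $1/\pi$ in large genus, uniformly in the number of marked points and in the positive exponents. We extend their theorem to integrals of psi classes against the Hodge class $\lambda_k$, uniformly in the whole range $0\le k\le g$. The error is $O(1/(g-k+\sqrt{\log g}))$. The proof turns two flows of the intermediate long wave hierarchy into random walks.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Denote by $\psi_1,\dots,\psi_n$ the cotangent line classes on the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves, and by $\lambda_0=1,\lambda_1,\dots,\lambda_g$ the Chern classes of the Hodge bundle. For $\dd\in\ZZ_{\ge0}^n$ with sum $|\dd|$ we always write
\[
X=2g-2+n,\qquad k=3g-3+n-|\dd|,\qquad h=g-k .
\]
The \emph{linear Hodge integrals} are the numbers
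\[
T_g(\dd):=\int_{\overline{\mathcal M}_{g,n}}\lambda_k\,\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
understood as $0$ unless $X>0$ and $0\le k\le g$. For $X>0$ they obey the string and dilaton equations
\begin{equation}\label{sd}
T_g(0,\dd)=\sum_iT_g(d_1,\dots,d_i-1,\dots,d_n),\qquad T_g(1,\dd)=X\,T_g(\dd).
\end{equation}
We call $(g,\dd)$ \emph{primitive} if $g\ge2$, $0\le k\le g$ and all $d_i\ge2$. Each genus has finitely many primitive pairs.

For $k=0$ these are Witten's intersection numbers. Their large genus behaviour was conjectured by Delecroix--Goujard--Zograf--Zorich \cite{DGZZ} and established by Aggarwal \cite{Agg} for $n=o(\sqrt g)$; see also \cite{GY,EGGGL}. Building on \cite{GNYZ}, Guo, Yang and Zagier removed the restriction on $n$.

\begin{thmA}[{\cite[Theorem 1]{GYZ}}]
Uniformly in $n\ge1$ and in $\dd\in\ZZ_{\ge1}^n$ with $k=0$,
\[
\frac{4^g\prod_i(2d_i+1)!!}{3^X\,\Gamma(X)}\,T_g(\dd)=\frac1\pi+O\Bigl(\frac1g\Bigr).
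\]
\end{thmA}

At the opposite end $k=g$, Faber and Pandharipande \cite{FP03} proved the $\lambda_g$ formula
\begin{equation}\label{lg}
T_g(\dd)=(1-2^{1-2g})\frac{|B_{2g}|}{(2g)!}\frac{\Gamma(X)}{\prod_id_i!}
=\frac{2\,\Gamma(X)}{(2\pi)^{2g}\prod_id_i!}\bigl(1+O(4^{-g})\bigr).
\end{equation}
Between the two ends, the one-point integrals have a closed generating series \cite{FP00}, and their large genus behaviour is studied in \cite{Lor}. Upper bounds in fixed genus appear in \cite{Iri}. The recent uniform results \cite{LX,WLQ} concern Weil--Petersson volumes. We know of no published formula that connects Theorem~A with \eqref{lg} for arbitrary $n$. The purpose of this paper is to prove one.

For $0<\theta<\pi$ define
\[
\sigma=1-\theta\cot\theta,\qquad \Delta=\sigma^2+\theta^2,\qquad W=\frac{2\sigma}{\sin\theta\,\sqrt\Delta},\qquad
\phi_0=\theta,\qquad \phi_d=\int_0^\theta\phi_{d-1}\,\Delta\,\frac{d\theta}{\theta}.
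\]
Then $\phi_1=\theta\sigma$, and $\xi=\log\phi_1$ runs through $\mathbb R$. A dot denotes $d/d\xi$. We normalize the Hodge integrals as follows:
\begin{equation}\label{defH}
H=\log\frac{W\,\phi_{d_1}\cdots\phi_{d_n}}{\phi_1^X},\qquad
\cN=\int_{-\infty}^{\infty}\dot H^2e^{-H}d\xi,\qquad
C_g(\dd):=\frac{4^g\,\cN}{\Gamma(X)}\,T_g(\dd).
\end{equation}

\begin{thm}\label{main}
For $g\ge2$, $n\ge1$ and $\dd\in\ZZ_{\ge1}^n$ with $0\le k\le g$, we have
\[
C_g(\dd)=\frac1\pi+O\Bigl(\frac1{g-k+\sqrt{\log g}}\Bigr)
\]
with an absolute implied constant.
\end{thm}

Thus $C_g(\dd)\to1/\pi$ as $g\to\infty$, uniformly in $k$, $n$ and $\dd$. The error is $O_\varepsilon(1/g)$ for $k\le(1-\varepsilon)g$. For $k=0$ we will see that $\cN=3^{-X}\prod_i(2d_i+1)!!\,(1+O(1/g))$, so this case is Theorem~A. The proof uses Theorem~A and \eqref{lg} as boundary values.

The main term takes a simple form in three regimes. Put
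\[
a_d=\frac{(d-1)(d+3)}{45(2d+3)},\qquad \Lambda_d=d\sum_{j=1}^{d-1}\frac1j,\qquad a=\sum_ia_{d_i},\qquad\Lambda=\sum_i\Lambda_{d_i}.
\]

\begin{cor}\label{cor}
As $g\to\infty$, uniformly in $n$ and $\dd\in\ZZ_{\ge1}^n$,
\begin{align*}
T_g(\dd)&=\frac{3^X\Gamma(X)}{\pi\,4^g\prod_i(2d_i+1)!!}\,\frac{a^k}{k!}\Bigl(1+O\Bigl(\frac{(k+1)^2}g\Bigr)\Bigr)&&(0\le k\le\sqrt g),\\
T_g(\dd)&=\frac{\Gamma(X)}{\pi\,4^g}\,\frac{e^{H(\xi_*)}}{(2\pi\ddot H(\xi_*))^{1/2}}\Bigl(1+O\Bigl(\frac1k+\frac1h\Bigr)\Bigr)&&(0<k<g),\\
T_g(\dd)&=\frac{2\,\Gamma(X)}{(2\pi)^{2g}\prod_id_i!}\,\frac{\Lambda^h}{h!}\Bigl(1+O\Bigl(\frac{(h+1)^2}{\log g}\Bigr)\Bigr)&&(0\le h\le\sqrt{\log g}).
\end{align*}
In the second line $\xi_*$ is the unique real zero of $\dot H$.
\end{cor}

\begin{remark}
If $\dd$ contains zeros and $g\ge2$, then \eqref{sd} expresses $T_g(\dd)$ through primitive integrals with the same $g$ and $k$, with nonnegative coefficients. Replacing each of them by its main term approximates every linear Hodge integral with the relative error of Theorem~\ref{main}.
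\end{remark}

\begin{remark}
We do not claim that the error is optimal when $g-k=o(g)$. In particular, we have not decided whether the approximation \eqref{defM} below has relative error $O(1/g)$ in that range.
\end{remark}

The shape of the main term was suggested by one-instanton formulas such as those of \cite{SSS,EGGGL}, applied to the Lambert curve; no resurgence property is assumed. The recursions come from a theorem of Buryak \cite{Bur}. Random walks were used for Witten's numbers in \cite{Agg}, and to verify a guessed asymptotic formula against a recursion in \cite{EFLW}. Our treatment of the nonlinear terms extends that of \cite{Agg,GYZ}. The main new ingredient is relation \eqref{A}, whose linear part has positive coefficients and lowers $k$ while preserving $g-k$.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s2} derives two relations among Hodge integrals. Section~\ref{s3} constructs an explicit approximation. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s4}. The constants $c,C>0$, and those implied by $O$, $\lesssim$ and $\asymp$, are absolute, except that bounds for a $j$th derivative may depend on $j$.

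\section{Two relations for linear Hodge integrals}\label{s2}

For functions of $\theta$, a prime denotes $d/d\theta$. From $\theta\sigma'=\Delta-\sigma$ one finds $\phi_2=\theta\omega$, where $\omega=\frac12(\sigma^2+\sigma-\theta^2/3)$. Set
\[
S=\frac{\sin\theta}\theta,\qquad
\rho=\frac{\sigma^2}\omega=\sum_{j\ge0}\rho_j\theta^{2j},\qquad
\beta=2-\rho=\frac{\sigma-\theta^2/3}{\omega},\qquad
\varpi=\frac{3(\pi^2-\theta^2)}{3\pi^2-2\theta^2}.
\]

\begin{lemma}\label{pos}
The Taylor coefficients of $\rho$, $1-\varpi$ and $\varpi\sigma$ are nonnegative, with $\rho_0=5/3$ and $\rho_1>0$. For some $R>\pi$, these functions and $\varpi/S$, $\beta/S$, $(\beta\sigma-2)/S$ are holomorphic on $|\theta|\le R$.
\end{lemma}

\begin{proof}
Lambert's continued fraction says that $\sigma=\sigma_1$, where $\sigma_j=\theta^2/(2j+1-\sigma_{j+1})$. By induction on the degree, $\sigma_j$ and $\sigma_j-\sigma_{j+1}$ have nonnegative coefficients. Since
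\[
\frac{\sigma-\theta^2/3}{\sigma^2}=\frac{\sigma_2}{3\sigma_1}=\frac{3-\sigma_2}{3(5-\sigma_3)},
\qquad\text{we have}\qquad
\rho=\frac53+\frac{5\sigma_2-3\sigma_3}{3(18-\sigma_2-3\sigma_3)}.
\]
This proves the claims on the $\rho_j$. The function $\rho$ is meromorphic and has no pole on $[0,\pi]$. By Pringsheim's theorem its radius of convergence exceeds $\pi$. The holomorphy of the other functions follows, because $\varpi$, $\beta$ and $\beta\sigma-2$ vanish at $\pm\pi$.

With $x=\theta^2/\pi^2$ we have $1-\varpi=x/(3-2x)$ and $\sigma=2\sum_{j\ge1}\zeta(2j)x^j$. So $(1-x)\sigma=\sum b_jx^j$ converges for $|x|<4$, and $b_j<0$ for $j\ge2$. The coefficient of $x^j$ in $\varpi\sigma$ is $(2/3)^j\sum_{i\le j}b_i(3/2)^i$. The last sum exceeds the value of $(1-x)\sigma$ at $x=3/2$, which is positive.
\end{proof}

Introduce
\[
F=\sum_{g,n}\frac{\epsilon^{2g}}{n!}\sum_{\dd}T_g(\dd)\,t_{d_1}\cdots t_{d_n},\qquad
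F_{ij}=\p_{t_i}\p_{t_j}F,\qquad \p=\p_{t_0},\qquad\Theta=\tfrac\epsilon2\p .
\]
A power series in $\theta$ acts on such generating series through $\theta\mapsto\Theta$. Let $u=F_{00}$ and $v=Su$. Buryak's theorem \cite[Theorem 1.1]{Bur} states that $v$ solves the intermediate long wave hierarchy. After summing the Bernoulli series in \cite[(1.1)]{Bur}, its first two equations read
\begin{equation}\label{ilw}
\p_{t_1}v=\p\bigl(\sigma v+\tfrac12v^2\bigr),\qquad
\p_{t_2}v=\p(\omega v+\mathcal K),\qquad
\mathcal K=\tfrac16v^3+\tfrac12v\cdot\sigma v+\tfrac14\sigma(v^2).
\end{equation}

\begin{prop}
Up to terms independent of the $t_i$,
\begin{align}
F_{11}-\rho F_{02}&=\frac\beta S\Bigl(\frac{v^3}6+\frac{v\cdot\sigma v}2\Bigr)+\frac{\beta\sigma-2}{4S}(v^2)+\frac{u^2}2,\tag{A}\label{A}\\
\varpi F_{11}-\varpi\sigma F_{01}&=\frac\varpi S\Bigl(\frac{v^3}3+v\cdot\sigma v-\frac{v^2}2\Bigr)+\frac\varpi2(u^2).\tag{B}\label{B}
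\end{align}
\end{prop}

\begin{proof}
We show that the following three series are constant:
\begin{gather*}
G_1=SF_{01}-\sigma v-\tfrac12v^2,\qquad G_2=SF_{02}-\omega v-\mathcal K,\\
G_3=SF_{11}-S\sigma F_{01}-\tfrac13v^3-v\cdot\sigma v+\tfrac12v^2-\tfrac12S(u^2).
\end{gather*}
Let $\mathcal D=\p-\sum_it_{i+1}\p_{t_i}$. The derivation $\sum_it_{i+1}\p_{t_i}$ annihilates only constants, and its values have no constant term. Hence $G$ is constant whenever $\p G=0$ and $\mathcal DG$ is constant.

The string equation gives $\mathcal Du=\mathcal Dv=1$, $\mathcal DF_{01}=u$, $\mathcal DF_{02}=F_{01}$ and $\mathcal DF_{11}=2F_{01}$. Therefore $\mathcal DG_1=0$, $\mathcal DG_2=G_1$ and $\mathcal DG_3=2G_1$. By \eqref{ilw}, $\p G_1=\p G_2=0$, so $G_1$ and $G_2$ are constant. Using $\p_{t_1}G_1=0$ we find
\[
\p G_3=\p v\cdot(1-\sigma)v-\tfrac12\p S(u^2)
=\epsilon^{-1}\bigl(2(\sin\Theta\,u)(\cos\Theta\,u)-\sin\Theta\,(u^2)\bigr).
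\]
This vanishes because $e^{\pm i\Theta}$ are ring homomorphisms. So $G_3$ is constant too. The differences of the two sides of \eqref{A} and \eqref{B} are $S^{-1}(G_3+\sigma G_1-\rho G_2)$ and $S^{-1}\varpi G_3$.
\end{proof}

The functions $S$ and $\sigma S$ are entire. By Lemma~\ref{pos}, both right-hand sides are therefore sums of terms
\begin{equation}\label{shape}
\alpha\,\Theta^{2j_0}\Bigl(\prod_{i=1}^l\Theta^{2j_i}u\Bigr),\qquad l\in\{2,3\},\quad J=j_0+\dots+j_l\ge3-l,\quad\alpha=O(R^{-2J}).
\end{equation}
Here $J\ge3-l$ holds because the term $u^2$ cancels.

\section{An explicit approximation}\label{s3}

\subsection{The functions $\phi_d$}
The function $\theta(\xi)$ is holomorphic on a thin strip around $\mathbb R$ and on two half-planes where $|\operatorname{Re}\xi|$ is large. On these half-planes we use the local coordinates
\[
y_0=(3e^\xi)^{2/3}=\theta^2+\cdots,\qquad y_1=\pi e^{-\xi}=(1-\theta/\pi)+\cdots.
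\]
Put $r_d=\dot\phi_d/\phi_d$, so that $r_0=\sigma/\Delta$ and $r_1=1$. By definition,
\begin{equation}\label{ric}
\dot\phi_d=\sigma\phi_{d-1},\qquad \dot r_d=r_d(1-r_0+r_{d-1}-r_d).
\end{equation}
For real $\xi$ let $\mu=\min(\sigma,1/\sigma)$ and $\nu_d=d\mu\log(2+\min(d,\sigma))$.

\begin{lemma}\label{phi}
There are $\delta,\xi_0>0$, with $\delta$ as small as we wish, such that the following holds for all $d\ge2$ and real $\xi,\eta$.
\begin{enumerate}
\item[(i)] For $|y_0|\le c$ and for $|dy_1|\le c$, respectively,
\[
\phi_d=\frac{y_0^{d+1/2}}{(2d+1)!!}\,e^{a_dy_0+O(d|y_0|^2)},\qquad
\phi_d=\frac{\pi y_1^{-d}}{d!}\,e^{\Lambda_dy_1+O(|dy_1|^2)},
\]
with holomorphic exponents.
\item[(ii)] We have $\dot r_d(\xi)\asymp\nu_d(\xi)$, and $r_d^{(j)}(\xi+i\eta)=O(\nu_d(\xi))$ for $j\ge1$ and $|\eta|\le\delta$.
\item[(iii)] Suppose that $|\eta|\le\delta$, or that $\xi\le-\xi_0$ and $|\eta|\le3\pi/2$, or that $\xi\ge\xi_0$ and $|\eta|\le\pi$. Then
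\[
|\phi_d(\xi+i\eta)|\le\phi_d(\xi)e^{-c\nu_d\eta^2},\qquad|\phi_0(\xi+i\eta)|\le\phi_0(\xi)e^{C\mu\eta^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\int_0^\theta\Delta\,d\theta/\theta=\sigma-\log S$. Then $s=1+\log z-z$ for both values $z=1-\sigma\pm i\theta$. By induction, $2i\phi_d$ is the difference of the values at these two points of a polynomial vanishing at $0$. So $\phi_d$ is meromorphic in $\theta$. Repeated integration gives
\begin{equation}\label{Ed}
\phi_d=\frac{s^d}{d!}E_d,\qquad E_d=d\int_0^1(1-t)^{d-1}\theta(ts)\,dt=\int_0^\theta\Bigl(1-\frac{\tilde s}s\Bigr)^dd\tilde\theta,
\end{equation}
where $\theta(\cdot)$ is the inverse function of $s$ and $\tilde s=s(\tilde\theta)$.

\emph{Real part of $\xi$ bounded above.} Since $\theta(s)=\sqrt{2s}(1+O(s))$, the first integral yields the first formula in (i) with some coefficient $a_d$. Equation \eqref{ric} gives $(2d+3)a_d=(2d+1)(a_{d-1}+\frac1{45})$ with $a_1=0$, which determines it. On a thin strip, $\theta(ts)$ has small argument and modulus $\asymp\min(1,\sqrt{t|s|})$. Hence, on the whole strip,
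\begin{equation}\label{Estrip}
\log E_d=\tfrac12\log\min(1,|s|/d)+O(1).
\end{equation}
Cauchy's estimates now give the upper bounds in (ii) when $\xi$ is bounded above.

\emph{Large real part.} Let $|\operatorname{Im}\xi|\le4$, and write
\[
y=y_1,\qquad x=d\cdot y,\qquad Q_d=d!\,y^d\phi_d/\pi,\qquad L=\log\min(d,1/|y|).
\]
From $s=1/y+\xi+O(1)$ we get $d\log(sy)=x\log(1/|y|)+O(|x|)$.

In the second integral of \eqref{Ed}, let $\tilde\xi$ run along $\mathbb R$ up to a large constant, then vertically, and then horizontally to $\xi$. On the first two pieces the integrand is $e^{O(|x|)}$. On the last piece $t=e^{\tilde\xi-\xi}$ runs from a large multiple of $|y|$ to $1$, and
\[
\tilde s/s=t+O\bigl(|y|\log(t/|y|)\bigr),\qquad|1-\tilde s/s|\le1-t/2,\qquad
\frac{d\tilde\theta}{dt}=\frac{\pi y}{t^2}\bigl(1+O(|y|/t)\bigr).
\]
Thus $|E_d|\le Ce^{C|x|}$. If $|x|\le c$, subtract $1$ from the integrand and expand it to first order for $t\le1/d$. The linear term contributes $\pi x\log|x|+O(|x|)$, and everything else contributes $O(|x|)$. So $E_d=\pi(1+x\log|x|+O(|x|))$ in this case. Together with \eqref{Estrip}, this shows that
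\begin{equation}\label{Q}
\log Q_d=xL+O(|x|)
\end{equation}
if $|x|\le c$ or if $\xi$ lies in the thin strip. It also shows that $\log|Q_d|\le L\operatorname{Re}x+O(|x|)$ in all cases.

By Cauchy's estimates, \eqref{Q} gives the remaining upper bounds in (ii), and $\dot r_d=xL+O(x)$ for real $\xi$. Since $\pi/\theta=1+y+\cdots$, equation \eqref{ric} shows that the coefficient $q_d$ of $y$ in $Q_d$ satisfies $(d-1)q_d=d(q_{d-1}+1)$ and $q_1=0$. Hence $q_d=\Lambda_d$. The function $\log Q_d-\Lambda_dy$ is $O(|x|)$ for $|x|\le c$ and has a double zero at $0$. Schwarz's lemma completes the proof of (i).

\emph{The lower bound in} (ii). By the last paragraph it suffices to prove $\dot r_d\gtrsim d\mu$. The series $\phi_1(\theta)$ has nonnegative coefficients and is not a monomial, so $1/r_0=\theta\phi_1'/\phi_1$ has positive derivative. The expansions at the two ends then give $f:=-\dot r_0\asymp\mu$ and $|\dot f|\lesssim f$. Differentiating \eqref{ric}, we obtain
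\[
\frac d{d\xi}(\phi_d\dot r_d)\ge\dot\phi_d\,(\dot r_{d-1}+f).
\]
Integration from $-\infty$ shows inductively that $\dot r_d>0$. Hence $r_d\ge(2d+1)/3$ and $\frac d{d\xi}(\phi_df)\le(1+C/d)\dot\phi_df$. Take $c=1/(1+C)$. If $\dot r_{d-1}\ge c(d-2)f$, the same integration gives
\[
\dot r_d\ge\frac{c(d-2)+1}{1+C/d}\,f\ge c(d-1)f .
\]

\emph{Proof of} (iii). For $|\eta|\le\delta$, use (ii) and Taylor's formula, after decreasing $\delta$. For $|\eta|\ge\delta$ and $\xi\le-\xi_0$, use (i) and $a_d\asymp d$. For $|\eta|\ge\delta$ and $\xi\ge\xi_0$, the logarithm of $|\phi_d(\xi+i\eta)|/\phi_d(\xi)$ is at most $-|x|(L(1-\cos\eta)-C)$. This suffices when $d$ and $\xi_0$ are large. The finitely many other $d$ are covered by (i), after increasing $\xi_0$. The bound for $\phi_0$ follows from $\dot r_0=O(\mu)$.
\end{proof}

\subsection{A contour integral}
Fix a primitive pair $\xx=(g,\dd)$ with $g$ large. Then $|\dd|\asymp X\asymp g$, and $\nu:=\sum_i\nu_{d_i}\gtrsim g\mu$. At the two ends $W=\frac23+O(y_0)$ and $W=\frac2{\pi y_1}+O(1)$. Lemma~\ref{phi}(i) therefore gives
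\begin{equation}\label{ends}
e^H=\frac{2\cdot3^{X-1}y_0^{-k}}{\prod_i(2d_i+1)!!}\,e^{\tilde ay_0+O(g|y_0|^2)},\qquad
e^H=\frac{2\pi^{1-2g}y_1^{-h}}{\prod_id_i!}\,e^{\tilde\Lambda y_1+O(\sum_i|d_iy_1|^2)},
\end{equation}
where $\tilde a=a+O(1)\asymp g$ and $\tilde\Lambda=\Lambda+O(1)$. So $\dot H$ runs from $-2k/3$ to $h$. Integrating Lemma~\ref{phi}(ii) from either end, we get
\begin{equation}\label{convex}
\ddot H\asymp\nu\asymp\min\bigl(\dot H+\tfrac23k,\ h-\dot H\bigr),\qquad H^{(j)}=O(\nu)\quad(j\ge2).
\end{equation}
Define $\xi_*$ by $\dot H(\xi_*)=0$ if $0<k<g$, by $\dot H(\xi_*)=1$ if $k=0$, and by $\dot H(\xi_*)=-1$ if $k=g$. A star denotes evaluation at $\xi_*$. Considering $\xi_*\le0$ and $\xi_*\ge0$ separately, we deduce that
\begin{equation}\label{star}
\nu_*\asymp1+\min(k,h),\quad\theta_*^2\asymp\frac{k+1}g,\quad\frac{\theta_*^2}{\sigma_*}\lesssim\frac{h+1}g,\quad H(\xi_*)=\inf H+O(1).
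\end{equation}

Let $\gamma$ be the segment from $\xi_*-i\ell$ to $\xi_*+i\ell$, where $\ell=3\pi/2$ if $k\le\sqrt g$, $\ell=\pi$ if $h\le\sqrt g$, and $\ell=\delta$ otherwise. In the first two cases $\gamma$ is a circle in $y_0$ or $y_1$, and we call it \emph{closed}. We take $\delta$ so small that $|\theta|\le\theta_*\sqrt{R/\pi}$ on $\gamma$. Define
\begin{equation}\label{defM}
I=\frac1{2\pi i}\int_\gamma e^Hd\xi,\qquad M(\xx)=\frac{\Gamma(X)}{\pi\,4^g}\,I,\qquad
\av b=\frac1{2\pi i\,I}\int_\gamma b\,e^Hd\xi .
\end{equation}

\begin{lemma}\label{lap}
For large $g$ we have $I\asymp e^{H(\xi_*)}\nu_*^{-1/2}$, $\av b=O(\sup_\gamma|b|)$ and
\[
I\cN=1+O\Bigl(\frac1{h+\sqrt{\log g}}\Bigr),\qquad \av{\theta^2/\rho}\gtrsim\frac kg .
\]
If $h\le\sqrt{\log g}$, then $\av{y_1}=\frac h\Lambda\bigl(1+O(1/\sqrt{\log g})\bigr)$.
\end{lemma}

\begin{proof}
The bound for $\av b$ follows from the estimate for $I$ and Lemma~\ref{phi}(iii). Integration by parts gives $\cN=\int\ddot He^{-H}d\xi$. By \eqref{convex}, $\ddot H\lesssim|\dot H|$ wherever $|\dot H|\gtrsim\nu_*$. A tail of this integral on which $|\dot H|\gtrsim\nu_*$ is thus bounded by a constant times the value of $e^{-H}$ at its endpoint.

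\emph{Case 1: $k\le\sqrt g$ or $h\le\sqrt{\log g}$.} Put $(m,N,y)=(k,g,\tilde ay_0)$ or $(m,N,y)=(h,\log g,\tilde\Lambda y_1)$, respectively. Since $\Lambda\gtrsim g$ and $\Lambda\gtrsim d_i\log d_i$, we have $\max d_i\lesssim\Lambda/\log g$. So in both cases \eqref{ends} says that $e^H$ is a constant times $y^{-m}e^{f(y)}$, where $f=y+O(|y|^2/N)$ is holomorphic for $|y|\le cN$.

In the spirit of \cite{Tem}, take $z=y\,df/dy$ as coordinate and write $dy/y=(1+zb(z))\,dz/z$. On a smaller disc, $b=O(N^{-1})$, $db/dz=O(N^{-2})$ and
\[
y^{-m}e^f=z^{-m}e^{z+\Psi(z)},\qquad\Psi(z)=\int_0^z(t-m)b(t)\,dt .
\]
Insert $\Psi(z)=\Psi(m)+\frac12b(m)(z-m)^2+O(|z-m|^3N^{-2})$ and expand to first order. The mean of $(z-m)^2$ is $-m$ for the weight $z^{-m-1}e^z$ on $|z|=m+1$, and it is $m+2$ for the weight $z^me^{-z}$ on $z>0$. The remainders are $O((m+1)^2N^{-2})=O(1/N)$. Hence
\begin{align*}
\Pi_m:=[y^m]e^f&=\frac{e^{\Psi(m)}}{m!}\Bigl(1+\tfrac12mb(m)+O(N^{-1})\Bigr),\\
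\int_0^{cN}y^me^{-f}dz&=m!\,e^{-\Psi(m)}\Bigl(1-\tfrac12mb(m)+O(N^{-1})\Bigr).
\end{align*}
Up to an exponentially small tail, $I\cN$ is the product of these two quantities. So $I\cN=1+O(1/N)$. The first formula also gives the estimate for $I$, and
\begin{equation}\label{poisson}
m!\,\Pi_m=1+O\bigl((m+1)^2/N\bigr),\qquad\av y=\Pi_{m-1}/\Pi_m=m\bigl(1+O(N^{-1/2})\bigr).
\end{equation}
The remaining assertions follow, since $\theta^2/\rho$ equals $\frac35y_0+O(y_0^2)$ at one end and $\frac12\pi^2+O(y_1)$ at the other.

\emph{Case 2: all other pairs.} Now $\nu_*\to\infty$. By \eqref{convex} and Lemma~\ref{phi}, Laplace's method applies uniformly. With $H_j=H^{(j)}(\xi_*)$ it gives
\[
I=\frac{e^{H(\xi_*)}}{\sqrt{2\pi H_2}}\Bigl(1+\frac{H_4}{8H_2^2}-\frac{5H_3^2}{24H_2^3}+O(\nu_*^{-2})\Bigr),\qquad
I\cN=1+\frac{H_2H_4-H_3^2}{2H_2^3}+O(\nu_*^{-2}),
\]
and $\av{\theta^2/\rho}\sim\theta_*^2/\rho(\theta_*)$. If $\xi_*\ge-\xi_0$, then $\nu_*\asymp h$ and $I\cN=1+O(1/h)$. Otherwise \eqref{ends} gives $H_2H_4-H_3^2=O(\theta_*^2H_2^2)$, so that $I\cN=1+O(1/g+1/k^2)=1+O(1/g)$.
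\end{proof}

For the finitely many primitive pairs of small genus we put $M=1$.

\subsection{Insertions of zeros}
Any function on primitive pairs extends to all pairs of genus at least $2$ by the rules \eqref{sd}. We always remove entries $1$ first, and we assign the value $0$ if $k<0$ or $h<0$. The extension is linear and preserves nonnegativity, and $T$ is its own extension.

Keep $\xx$ and $\gamma$ fixed. Call $\yy=(g',(0^p,\dd'))$, with all $d_i'\ge2$, \emph{near} $\xx$ if $p$ and $g-g'$ are $O(\log^2g)$ and $\dd'$ arises from $\dd$ by $O(\log^2g)$ moves. A move inserts a $2$, deletes a $2$, or lowers an entry by one. Let $X'$ and $H_\yy$ be the quantities $X$ and $H$ for $\yy$, and put
\[
\cI_\yy[b]=\frac{\Gamma(X')}{\pi4^{g'}}\frac1{2\pi i}\int_\gamma b\,e^{H_\yy}d\xi,\qquad
U_*(\yy)=\frac{\Gamma(X')}{4^{g'}}\frac{e^{H_\yy(\xi_*)}}{\sqrt{\nu_*}} .
\]
Finally, let
\[
w=W/\sigma,\qquad c_p=-\binom p2r_0-p\,\frac{\dot w}w=-r_0\Bigl(\binom p2+p\,\frac{\theta w'}w\Bigr).
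\]
On $\gamma$, both $c_p$ and $\dot c_p$ are $O(p^2\theta_*^2/\sigma_*)$.

\begin{lemma}\label{zeros}
For $\yy$ near $\xx$ we have $M(\yy)\lesssim U_*(\yy)$ and
\[
M(\yy)=\cI_\yy\Bigl[1+\frac{c_p}{X'-1}\Bigr]+U_*(\yy)\cdot
\begin{cases}O(g^{-5}),&p\le1,\\ O(p^4g^{-2}),&p\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
A move changes $\nu$ by $O(\mu\log g)$. It changes $\sum_ir_{d_i}$ by $O(1)$, by \eqref{ric} and Lemma~\ref{phi}(ii). Hence, with Lemma~\ref{phi}(iii),
\begin{equation}\label{near}
|e^{H_\yy(\xi_*+i\eta)}|\le e^{H_\yy(\xi_*)-c\nu_*\eta^2}\ \text{ on }\gamma,\qquad\sum_ir_{d_i'}(\xi_*)=X'+O(\log^2g).
\end{equation}
In particular $\cI_\yy[b]=O(U_*(\yy)\sup_\gamma|b|)$, so the first claim follows from the second.

Let $p=0$. If the contours of $\xx$ and $\yy$ are both closed, then $M(\yy)=\cI_\yy[1]$ by Cauchy's theorem. If $k$ or $h$ is negative for $\yy$, then $\gamma$ is closed and both sides vanish. Otherwise $\nu_*\gtrsim\sqrt g$, and the minimum of $H_\yy$ lies within $o(1)$ of $\xi_*$. Move the part $|\eta|\le\delta$ of one contour onto the other. By Lemma~\ref{phi}(iii), all remaining pieces contribute $O(e^{-c\sqrt g})U_*(\yy)$.

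To pass from $p$ to $p+1$, let $\yy^+$ be $\yy$ with one more zero, and apply the string equation to $\yy^+$. Write $b=1+c_p/(X'-1)$. If an entry $2$ is lowered to $1$, the dilaton equation replaces $X'-1$ by $X'-2$ in $b$. This changes $b$ by $O(p^2g^{-2})$. Apart from this change, the main terms add up to
\[
\cI_\yy\Bigl[\frac b\sigma\sum_ir_{d_i'}\Bigr]
=\cI_{\yy^+}\Bigl[\Bigl(1-\frac{pr_0+\dot w/w}{X'}\Bigr)b-\frac{\dot b}{X'}\Bigr]+O(e^{-c\sqrt g})U_*(\yy^+).
\]
Here we integrated by parts; the boundary terms cancel if $\gamma$ is closed. The last bracket equals $1+c_{p+1}/X'+O(p^3g^{-2})$, with no error if $p=0$. By \eqref{near}, the values of $U_*$ on the terms of the string equation add up to $(1+O(g^{-1}\log^2g))U_*(\yy^+)$. So the earlier errors are multiplied by a bounded factor in total.
\end{proof}

\section{Uniform large genus asymptotics of linear Hodge integrals}\label{s4}

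\subsection{Upper bound for the nonlinear terms}
For any pair with $X>0$ and $0\le k\le g$, define
\[
U_g(\dd)=\frac{\Gamma(X)}{4^g\sqrt{1+\min(k,h)}}\,\inf_{0<\theta<\pi}\Phi,\qquad
\Phi=\frac\sigma{\theta^2}\frac{\prod_i\phi_{d_i}}{\phi_1^X}.
\]
The infimum is positive. Since $W\asymp\sigma/\theta^2$, Lemma~\ref{lap} and \eqref{star} give $M(\xx)\asymp U(\xx)\asymp U_*(\xx)$ for primitive $\xx$. Let $Z_g$ be the maximum of $1$ and of $|T|/U$ on the primitive pairs of genus at most $g$.

\begin{lemma}\label{maj}
For all $\dd\in\ZZ_{\ge0}^n$ with $X>0$ and $0\le k\le g$, we have $|T_g(\dd)|\lesssim Z_gU_g(\dd)$.
\end{lemma}

\begin{proof}
The rules \eqref{sd} preserve $g$ and $k$. They lead to primitive pairs or to one of the three pairs with $X=1$. The function $U$ satisfies the dilaton equation. For the string equation, consider $(0^{p+1},\dd)$ with all $d_i\ge2$, and let $X$ refer to $(0^p,\dd)$. The function $\Phi$ of $(0^{p+1},\dd)$ attains its infimum at some $\xi\in[-\infty,\infty]$. Its logarithmic derivative vanishes there, also at an endpoint. This says that $\sum_ir_{d_i}=X+(2-p)r_0$. Evaluating all terms at this point gives
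\[
\sum_iU_g(0^p,d_1,\dots,d_i-1,\dots,d_n)\le\Bigl(1+\frac{(2-p)r_0}X\Bigr)U_g(0^{p+1},\dd).
\]
As $0\le r_0\le1/3$, the factor is at most $2$ for $p\le1$ and at most $1$ otherwise.
\end{proof}

Fix again a primitive $\xx=(g,\dd)$ with $g$ large. Apply $\p_{t_{d_1}}\cdots\p_{t_{d_n}}$ to the left side minus the right side of \eqref{A} or \eqref{B}. Set all $t_i=0$, take the coefficient of $\epsilon^{2g}$, and divide by $X(X+1)M(\xx)$. The result is zero. Before the division, a term \eqref{shape} produces the summands
\begin{equation}\label{summand}
\frac{\alpha}{4^J}\binom{2j_0}{b_1,\dots,b_l}\prod_{i=1}^lT_{g_i}(0^{2+2j_i+b_i},\dd_{I_i}),\qquad
\sum_ig_i=g-J,\quad\bigsqcup_iI_i=\{1,\dots,n\}.
\end{equation}
Put $m_i=2g_i+2j_i+b_i$, so that $\sum m_i=2g$. Number the factors so that $m_1$ is largest, and call $m=2g-m_1$ the \emph{order} of the summand. The terms $\Theta^{2J}F_{11}$, $\Theta^{2J}F_{02}$ and $\Theta^{2J}F_{01}$ of the left sides produce a single factor. We give them order $0$ and the values $l=3$, $3$ and $2$, respectively.

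Retain only the summands with $m\le2$ and $J\le\log^2g$. Replacing $T$ by a function $Y$ in their first factor defines two linear forms $\cA[Y]$ and $\cB[Y]$. We call the primitive pairs on which they depend the \emph{neighbours} of $\xx$.

\begin{lemma}\label{nonlin}
There is $q\in(0,1)$ such that $\cA[T]$ and $\cB[T]$ are $O(\cE_g/g^3)$, where
\[
\cE_g=\max_{g_1+g_2+g_3\le g}Z_{g_1}Z_{g_2}Z_{g_3}\,q^{g_2+g_3}.
\]
In $\cA[M]$ and $\cB[M]$, the summands with given $l,J,m$ have total absolute value
\begin{equation}\label{size}
O\bigl((J+1)^CR^{-2J}\theta_*^{2J}\sigma_*^{l-3}g^{-m}\bigr).
\end{equation}
A neighbour has genus $g'\le g$ with $g-g'=O(\log^2g)$, and its invariants satisfy $k'\le k$ and $h-2\le h'\le h$.
\end{lemma}

\begin{proof}
Consider a nonzero summand \eqref{summand}. Let $n_i=|I_i|$, and let $X_i,k_i,h_i$ be the invariants of its factors. Counting dimensions gives
\[
X_i=m_i+n_i,\quad\sum X_i=X+2,\quad\sum k_i=k+3-l-J,\quad\sum h_i=h+l-3,\quad n_i\le\tfrac32m_i-1 .
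\]
The last inequality uses $k_i\ge0$ and the primitivity of $\xx$. The claim on neighbours follows. Moreover
\[
1+\min(k,h)\le(1+J+m)(1+\min(k_1,h_1)).
\]

Bound each factor by Lemma~\ref{maj}, evaluating its function $\Phi$ at $\theta_*$. After the division, the summand is at most a constant times
\[
R^{-2J}\theta_*^{2J}\sigma_*^{l-3}\sqrt{1+J+m}\;\binom{2j_0}{b_1,\dots,b_l}\binom{X+2}{X_1,\dots,X_l}^{-1}\prod_iZ_{g_i}.
\]
Now sum over the sets $I_i$ of given sizes, using
\[
\binom n{n_1,\dots,n_l}\binom{2g}{m_1,\dots,m_l}\le\binom{X+2}{X_1,\dots,X_l}.
\]
For given $J$ and $m$ there are $O((J+m)^C)$ choices of the $j_i,m_i,n_i,b_i$. So the summands with given $l,J,m$ have total at most a constant times
\[
(J+m)^CR^{-2J}\theta_*^{2J}\sigma_*^{l-3}\max\Bigl(\kappa\prod_iZ_{g_i}\Bigr),\qquad
\kappa=\binom{2j_0}{b_1,\dots,b_l}\Big/\binom{2g}{m_1,\dots,m_l}.
\]
We have $\kappa\le1$, because $b_i\le m_i$. We also have
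\[
\kappa\le\min\bigl((2J+1)^m,\,9^J\bigr)\,(m/2g)^m .
\]
For a retained summand the first factor is near $\xx$. Using $M\lesssim U_*$ for that factor, we obtain \eqref{size}. The summands of order $0$ are bounded directly in the same way.

It remains to add up the discarded summands. Note that $\theta_*^{2J}\sigma_*^{l-3}\lesssim\pi^{2J}$ and $m\le4g/3$. Choose $0<\varepsilon<1$ with $3^\varepsilon\pi<R$, and put $q=(2/3)^{\varepsilon/4}$. Then
\[
\kappa\le\kappa^\varepsilon\le9^{\varepsilon J}q^{2m}(m/2g)^{\varepsilon m/2}.
\]
Since $g_2+g_3\le m$, this bounds the summands with $m\ge6/\varepsilon$ or $J>\log^2g$ by $O(\cE_g/g^3)$ in total. For $3\le m<6/\varepsilon$ we use $\kappa\lesssim(J+1)^Cg^{-3}$.
\end{proof}

\subsection{A random walk}
Put
\[
\cL=\cA+\frac{2h}{3g(X+1)}\,\cB,\qquad e=\sum_i(d_i-2),\qquad\tau=\frac{(k+1)(h+1)}{g^3}\ge\frac1{g^2}.
\]
The next lemma says that $M$ is an approximate solution of our relations.

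\begin{lemma}\label{approx}
We have $\cB[M]=O((h+1)/g^2)$. For an absolute constant $c_*$,
\[
\cL[M]=c_*X^{-2}+O\bigl((k+e+1)/g^3\bigr).
\]
\end{lemma}

\begin{proof}
A summand of order $1$ has $l=2$ and second factor $T_0(0,0,0)=1$. Such summands arise when one $u$ in a quadratic term is replaced by $t_0$. For a power series $f$ we have $f(\Theta)(t_0G)=\frac\epsilon2f'(\Theta)G$ at $t_0=0$. Hence the order $1$ part of the right side of \eqref{A} is $\frac\epsilon2\chi u$, where
\[
\chi=\frac{S\sigma}2\Bigl(\frac\beta S\Bigr)'+\frac S2\Bigl(\frac{\beta\sigma-2}S\Bigr)'
=\frac{\sigma\beta'+(\sigma\beta)'}2+\frac{\sigma(\sigma\beta-1)}\theta=-\frac29\theta+O(\theta^3).
\]
Note that $\phi_0\phi_2/\phi_1^2=1/\rho$. By Lemma~\ref{zeros} and \eqref{star}, the summands of order at most $1$ in $\cA[M]$ add up to
\begin{equation}\label{first}
1-\Bigl\langle\sum_j\frac{\rho_j\theta^{2j}}\rho\Bigl(1+\frac{c_{2j+1}}{X+1}\Bigr)\Bigr\rangle-\frac{\av{\theta\chi/\sigma}}{X+1}
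+\frac{2\av{\theta^2c_3/\sigma}}{9X^2}+O\Bigl(\frac{k+1}{g^3}\Bigr).
\end{equation}

We claim that the first three terms cancel. Let $P=\theta\rho=\phi_1^2/\phi_2$. Then $P'=\Delta\sigma\beta/\omega$, while $w=2/(\sin\theta\sqrt\Delta)$. Therefore
\[
\sum_j\frac{\rho_j\theta^{2j}}{\rho}c_{2j+1}=-\frac{r_0\theta}\rho\Bigl(\frac{P''}2+P'\frac{w'}w\Bigr)
=-\theta\beta\Bigl(\frac12\Bigl(\log\frac{\sigma\beta}\omega\Bigr)'-\cot\theta\Bigr).
\]
Adding $\theta\chi/\sigma$ gives $\theta(\beta\omega)'/(2\omega)+\beta-1$. This is zero, by $\beta\omega=\sigma-\theta^2/3$ and $\theta\sigma'=\Delta-\sigma$. The claim follows, and with \eqref{size} we get $\cA[M]=O(g^{-2})$.

In $\cB[M]$ the leading terms give $\av{\varpi-\varpi\sigma/\sigma}=0$. The corrections $c_p$ and the summands of order $1$ leave $\cB[M]=\av b/X+O(g^{-2})$. Here $b$ is a fixed function, holomorphic in $\theta^2$ near $0$, and $b=O(\theta_*^2/\sigma_*)$ on $\gamma$. This proves the first assertion, and also $\cL[M]=O(g^{-2})$.

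For the second assertion we may now assume $k+e\le cg$ with $c$ small. Let $p_d$ be the multiplicity of $d$ in $\dd$. In a summand of order $2$, the small factors contain at most two entries of $\dd$: none, one $2$, two $2$'s, or one $3$. By \eqref{size}, those with $J>3-l$ contribute $O((k+1)/g^3)$. Evaluate the others by Lemma~\ref{zeros}. Up to $O((k+1)/g^3)$, we find that $\cL[M]$ is a fixed finite sum of terms $X^{-2}t\av b$, where
\[
t\in\{1,\ h/g,\ p_2/X,\ p_3/X,\ p_2^2/X^2\}.
\]
Each $b$ is a fixed function, holomorphic in $\theta^2$ near $0$ because $k'\le k$. Hence $\av b=b(0)+O((k+1)/g)$. Finally, $X-5g$, $p_2-3g$ and $p_3$ are $O(k+e+1)$, so each $t$ is a constant plus $O((k+e+1)/g)$.
\end{proof}

By Lemma~\ref{pos}, the linear form
\begin{equation}\label{walk}
D\longmapsto\sum_{j\le\log^2g}\frac{\rho_j}{4^j}\,\frac{(MD)_{g-j}(0^{2j+1},2,\dd)}{X(X+1)M(\xx)}
\end{equation}
on functions $D$ of primitive pairs has nonnegative coefficients. Dividing by their sum, we obtain a probability measure $\PP$. It describes one step of a random walk. The step lowers $g$ and $k$ by $j$, preserves $h$, and does not increase $e$. We write $\|D\|$ for the maximum of $|D|$ over the neighbours of $\xx$, which include $\xx$ itself.

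\begin{lemma}\label{step}
For every function $D$,
\[
\cL[MD]=\Bigl(1+\frac{2h}{3g(X+1)}\Bigr)\bigl(D(\xx)-\PP D\bigr)+O(\tau\|D\|).
\]
If $k\ge1$, the mean of $j$ is $O(k/g)$ and the probability that $j=1$ is $\gtrsim k/g$. Moreover, the probability that $e$ decreases is then at least $(ce-Ck)/g$.
\end{lemma}

\begin{proof}
Before the division, the summand of order $1$ with $J=1$ in $\cA[Y]$ is $\frac1{18}Y_{g-1}(0^3,\dd)$. The summand of $\cB[Y]$ coming from $\Theta^2F_{01}$ is $-\frac{X+1}{12}Y_{g-1}(0^3,\dd)$. In $\cL$ they combine to $k/g$ times the former. By \eqref{size} and \eqref{star}, this combination contributes $O(\tau\|D\|)$ for $Y=MD$. The same holds for the total of all other summands, except for the two copies of $F_{11}$ and the sum \eqref{walk}. Taking $D=1$ and using Lemma~\ref{approx}, we see that the coefficients of \eqref{walk} add up to $1+\frac{2h}{3g(X+1)}+O(\tau)$. This proves the formula.

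The bound on the mean of $j$ follows from \eqref{size}. By Lemma~\ref{zeros}, the terms with $j=1$ have total weight $\rho_1\av{\theta^2/\rho}+O(k/g^2)$, and Lemma~\ref{lap} applies. A step with $j=0$ either lowers $e$ or returns to $\xx$. By \eqref{sd}, it returns with probability $5p_2/(3X)+O(1/g)$. Since $3X=2k+\sum_i(2d_i+1)\ge5p_2+2e$, the last assertion follows.
\end{proof}

\subsection{Proofs of the main results}
We will use the following maximum principle on the finite set of primitive pairs of genus at most $G$. Let $V>0$, let $\Omega$ be a subset, and let $\lambda,K_0\ge0$. Suppose that $|D|\le\lambda V$ outside $\Omega$, and that on $\Omega$, for some function $f>0$,
\begin{equation}\label{mp}
|D-\PP D|\le K_0\tau\|D\|+\lambda f,\qquad V-\PP V\ge K_0\tau\|V\|+f .
\end{equation}
Then $|D|\le\lambda V$ everywhere. Indeed, a maximum $\lambda'>\lambda$ of $|D|/V$ would be attained in $\Omega$, where \eqref{mp} gives $\lambda'f\le\lambda f$. The same holds for any other probability kernel in place of $\PP$.

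\begin{proof}[Proof of Theorem~\ref{main}]
Removing an entry $1$ changes neither $H$ nor $C_g(\dd)$, so we consider only primitive pairs. Let $D=T/M-1$. For large $g$ we have $\pi C_g(\dd)=(1+D)I\cN$. By Lemma~\ref{lap} it suffices to prove that
\begin{equation}\label{goal}
D=O\bigl(1/(h+\sqrt{\log g})\bigr).
\end{equation}
For $k=0$ and for $h=0$, the value of $I$ can be read off from \eqref{ends}. Theorem~A and \eqref{lg} then give $D=O(1/g)$ in both cases. Note also that $\cL[MD]=\cL[T]-\cL[M]$.

\emph{Step 1: $D$ is bounded.} Let $\Omega=\{k\ge1,\ g\ge g_0\}$, and let $K_0$ be the constant implied in Lemma~\ref{step}. Put $V_1=\exp(Kk/(g+1))$. A step of the walk lowers $k/(g+1)$ by at least $j(h+1)/(g+1)^2$. For $g_0$ large in terms of $K$, we therefore have on $\Omega$
\begin{equation}\label{V1}
V_1-\PP V_1\ge cK\tau V_1,\qquad\|V_1\|\le2V_1 .
\end{equation}
Fix $K$ large. Then $V_1$ satisfies \eqref{mp} with $f=g^{-2}$. By Lemmas~\ref{nonlin} and~\ref{approx}, $|\cL[MD]|\lesssim g^{-2}(1+\cE_G/g_0)$ on $\Omega$. Outside $\Omega$, the function $D$ is bounded in terms of $g_0$. Since $g_0$ can be taken arbitrarily large, the maximum principle shows that for each $\eta>0$ there is $A_\eta\ge1$ with
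\[
Z_G\le A_\eta+\eta\,\cE_G\qquad\text{for all }G .
\]

Take $\eta=1/2$ and $b=2A_{1/2}$. If $Z_g\le b^g$ for all $g<G$, then $\cE_G\le\max(Z_G,b^G)$. Since $Z_0=1$, induction gives $Z_G\le b^G$ for all $G$.

Next suppose that $Z_G\le Ab^G$ for all $G$, with any $A,b\ge1$, and put $b'=\max(1,qb)$. Then $\cE_G\le A^2\max_{g\le G}Z_g\,b'^{\,G-g}$. The choice $\eta=1/(2A^2)$ yields $Z_G\le2A_\eta b'^{\,G}$. After finitely many repetitions we reach $b'=1$. So $Z_G$, $\cE_G$ and $D$ are bounded, and $\cA[T]$ and $\cB[T]$ are $O(g^{-3})$.

\emph{Step 2: $D=O(1/(h+1))$.} At $\xx=(g,2^{3g-3})$ we have $k=e=0$, and the walk does not move. All neighbours have $k'=0$, so $\|D\|=O(1/g)$. Lemma~\ref{step} gives $\cL[MD]=O(g^{-3})$, and hence $\cL[M]=O(g^{-3})$. Thus $c_*=0$ in Lemma~\ref{approx}. It follows that
\[
\cL[MD]=O\bigl((k+e)/g^3\bigr)\qquad\text{on }\Omega .
\]
Now put $V_2=V_1/(h+1)+e/g^2$. On $\Omega$ we have $\|V_2\|\le CV_1/(h+1)$, with $C$ independent of $K$. By \eqref{V1} and Lemma~\ref{step}, for $K$ large,
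\[
V_2-\PP V_2-K_0\tau\|V_2\|\ \ge\ (cK-C)\frac{(k+1)V_1}{g^3}+\frac{ce-Ck}{g^3}\ \ge\ \frac{c(k+e)}{g^3}.
\]
Outside $\Omega$ we know that $|D|\lesssim V_2$. The maximum principle gives $|D|\lesssim V_2\lesssim1/(h+1)$ everywhere. This proves \eqref{goal} for $h>\sqrt{\log g}$.

\emph{Step 3: small $h$.} Let $L=\log g$, and now let $\Omega=\{1\le h\le\sqrt L,\ g\ge g_0\}$. On $\Omega$ the quantities $\cB[M]$ and $\cB[MD]$ are $O(h/g^2)$. So are their summands of positive order, by \eqref{size}. The left side of \eqref{B} is
\[
F_{11}-(1-\varpi)F_{11}-\varpi\sigma F_{01}.
\]
By Lemma~\ref{pos}, the last two terms define, after normalization, a second probability kernel $\mathsf Q$. It satisfies $D-\mathsf QD=O(h/g^2)$.

Under $\mathsf Q$, the terms from $(1-\varpi)F_{11}$ preserve $h$, and those from $\varpi\sigma F_{01}$ lower it by one. On $\gamma$ we have $y_1=O(h/g)$ and $\varpi=6y_1+O(y_1^2)$. Since $\sum_i(d_i-1)=2g-3+h$ and $\Lambda_d\le(d-1)(2+\log d)$, we also have $\Lambda\le2g(L+O(1))$. By Lemmas~\ref{lap} and~\ref{zeros}, the probability that $h$ drops is therefore
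\[
\av\varpi+O(h/g^2)\ \ge\ \frac{3h}{gL}\bigl(1-O(L^{-1/2})\bigr).
\]
The genus drops by at most $L^2$. Its mean drop is $3+O(h/g)$, because
\[
1-\varpi=\sum_{j\ge1}\tfrac13\bigl(\tfrac23\bigr)^{j-1}(\theta/\pi)^{2j}.
\]

Put $V_3=h(L^{-1}-L^{-4/3})+1/g$ for $g\ge3$, and $V_3=1$ for $g=2$. For $g_0$ large we obtain, on $\Omega$,
\[
V_3-\mathsf QV_3\ \ge\ \frac{3h}g\Bigl(\bigl(L^{-2}-L^{-7/3}\bigr)-\bigl(L^{-2}-\tfrac43L^{-7/3}\bigr)-O(L^{-5/2})\Bigr)\ \ge\ \frac h{g^2}.
\]
Outside $\Omega$ we have $|D|\lesssim V_3$. For $h=0$ this follows from \eqref{lg}, and for $h>\sqrt L$ from Step~2; the remaining pairs are finite in number. The maximum principle with $K_0=0$ gives $|D|\lesssim h/L+1/g$. This proves \eqref{goal} for $h\le\sqrt L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
All three formulas are compatible with the dilaton equation, so we may assume that the pair is primitive. By \eqref{goal} we may replace $T$ by $M$. The first and third formulas then follow from \eqref{ends} and \eqref{poisson}. The second follows from the expansion of $I$ in Case~2 of the proof of Lemma~\ref{lap}, which needs only that $\min(k,h)$ is large. For bounded $\min(k,h)$ it follows from the first estimate of that lemma.
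\end{proof}

\begin{thebibliography}{99}
\bibitem{Agg} A. Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. 226 (2021), 897--1010.
\bibitem{Bur} A. Buryak, \emph{Dubrovin--Zhang hierarchy for the Hodge integrals}, Commun. Number Theory Phys. 9 (2015); arXiv:1308.5716.
\bibitem{DGZZ} V. Delecroix, \'E. Goujard, P. Zograf, A. Zorich, \emph{Uniform lower bound for intersection numbers of $\psi$-classes}, SIGMA 16 (2020), 086.
\bibitem{EFLW} A. Elvey Price, W. Fang, B. Louf, M. Wallner, \emph{Bivariate asymptotics via random walks: application to large genus maps}, preprint (2025).
\bibitem{EGGGL} B. Eynard, E. Garcia-Failde, A. Giacchetto, P. Gregori, D. Lewa\'nski, \emph{Resurgent large genus asymptotics of intersection numbers}, arXiv:2309.03143.
\bibitem{FP00} C. Faber, R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.
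\bibitem{FP03} C. Faber, R. Pandharipande, \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann. of Math. 157 (2003), 97--124.
\bibitem{GNYZ} J. Guo, P. Norbury, D. Yang, D. Zagier, \emph{Combinatorics and large genus asymptotics of the Br\'ezin--Gross--Witten numbers}, arXiv:2412.20388.
\bibitem{GY} J. Guo, D. Yang, \emph{On the large genus asymptotics of psi-class intersection numbers}, arXiv:2110.06774.
\bibitem{GYZ} J. Guo, D. Yang, D. Zagier, \emph{On uniform large genus asymptotics of Witten's intersection numbers}, arXiv:2603.15233.
\bibitem{Iri} H. Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.
\bibitem{LX} K. Liu, H. Xu, \emph{Uniform asymptotics and the Weil--Petersson constant}, arXiv:2610.33752.
\bibitem{Lor} \emph{Lorentzian polynomials from tautological intersections on moduli spaces of curves}, arXiv:2612.26722.
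\bibitem{SSS} P. Saad, S. Shenker, D. Stanford, \emph{JT gravity as a matrix integral}, arXiv:1903.11115.
\bibitem{Tem} N. M. Temme, \emph{Asymptotic estimates of Stirling numbers}, Stud. Appl. Math. 89 (1993), 233--243.
\bibitem{WLQ} Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen, R. Xia, \emph{Uniform large-genus asymptotics of Weil--Petersson volumes and phase transitions of random hyperbolic surfaces}, arXiv:2610.35492.
\end{thebibliography}
\end{document}
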